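\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}

\renewcommand*{\P}{\mathbb{P}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\Var}{\mathrm{Var}}
\newcommand*{\Ind}{\mathbf{1}}
\newcommand*{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{asm}{Assumption}
\newtheorem{exm}{Example}

\title{\bf Unbiased and Minimax Estimation of Disease Prevalence under Repeated Testing with Undetected Recoveries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a population is tested repeatedly and positive cases are isolated, the test-positive rate can misstate prevalence.
Existing weighting corrections assume that nobody recovers undetected and that test sensitivity is constant during an infection.
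We give a necessary and sufficient condition for unbiased estimation of the number of infectious individuals without these assumptions and under arbitrary transmission.
The same condition characterizes identifiability, and it yields finite-sample confidence intervals.
We construct explicit estimators for a known law of recovery and time-varying sensitivity.
For unknown infectious periods and a perfectly sensitive test, we reduce identifiability to connectivity in a graph of test dates.
For once-per-period testing with unrestricted recoveries, we compute the unavoidable bias exactly.
Finally, we show that Horvitz--Thompson-type estimators attain the asymptotic minimax error with the exact constant, and come within universal constants of the minimax error at every population size.
\end{abstract}

\noindent{\it Keywords:} identifiability, interference, inverse probability weighting, longitudinal testing

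\section{Introduction}

Screening programs such as those run by universities during the COVID-19 pandemic test each member of a population on a schedule and isolate those found positive.
Their records are a natural source of prevalence estimates.
However, the schedule determines both who is observed today and who has already been removed, so those tested on a given day need not be representative.

\citet{schnell} described the resulting bias of the test-positive rate and corrected it with an estimator of the Horvitz--Thompson (HT) type \citep{ht}.
Their estimator is unbiased when the regimen is known, provided that sensitivity is constant and that nobody recovers without first being detected.
They left time-varying sensitivity, short infectious periods and further development of confidence intervals to future work.
\citet{leeA} extended the method to symptomatic testing and contact tracing, while describing the absence of undetected recoveries as essential.
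\citet{leeB} smoothed the resulting daily estimates with a state-space model.

Unfortunately, some infections end undetected whenever they can fit between two tests or outlast only false negative ones.
A well individual may then be well because she recovered, and may have escaped isolation only because of when she was tested.
Her testing probability can no longer be computed by imagining a population free of disease.
Transmission adds a second difficulty: isolating one person changes the infections of others, so individual records are dependent.

Our approach draws on several earlier ideas.
For independent units, unbiased prediction of a sum of unobserved variables is the ``$u,v$'' method of \citet{robbins}, whose efficiency theory is due to \citet{zhang}.
\citet{jn} and \citet{pw} used convex duality to prove near-optimality of additive estimators of linear functionals from independent observations.
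\citet{bhlp} showed that an adversary gains nothing from adaptivity in the error exponents of convex testing problems.
Here the units interact throughout follow-up, and the target is a random count that is itself changed by observation.

We formulate the process in Section~\ref{sec:process}.
We then characterize the models that admit an unbiased estimator, and show that the assumption on recoveries cannot simply be deleted (Section~\ref{sec:bias}).
We replace it by much weaker conditions and give explicit estimators (Section~\ref{sec:ident}), and we determine the best achievable accuracy (Section~\ref{sec:optimal}).
Section~\ref{sec:discussion} discusses limitations, and the longer proofs are in the appendix.

\section{Disease and testing process}
\label{sec:process}

We follow $N$ individuals over the days $[T]=\{1,\dots,T\}$ and fix a target day $t\le T$.
As in \citet{schnell}, $W_i(s)$, $I_i(s)$ and $R_i(s)$ indicate that individual $i$ is well, infectious or removed at the start of day $s$, while $D_i(s)$ and $Y_i(s)$ indicate a scheduled test and a positive result.
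We write $I_i=I_i(t)$ and estimate $I_+=\sum_i I_i$.
An estimator $\hat I$ is \emph{unbiased} if $\E[\hat I-I_+]=0$.
Since $R_+(t)$ is observed, any interval for $I_+$ gives an interval for the prevalence $I_+/[N-R_+(t)]$.

\subsection{General formulation}

Each individual has a \emph{seed} $U_i$, which collects the randomness whose law is known, such as her schedule and her laboratory errors.
On day $s$ she receives an \emph{input} $X_{is}$, which describes events that we leave unmodeled, such as the onset of infection or clearance from isolation.
She then emits a \emph{signal} $V_{is}$, which describes whatever can affect other people.
The signal is a fixed function of $(U_i,X_{i1},\dots,X_{is})$ with finitely many values.

Her \emph{history} is $H_{is}=(X_{i1},V_{i1},\dots,X_{is},V_{is})$, and $X_{is}$ must lie in a prescribed nonempty finite set $\mathcal X(H_{i,s-1})$.
Her observed \emph{record} $O_i$, which has finitely many values, and her status $I_i$ are fixed functions of her seed and inputs.
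The seed law, the sets $\mathcal X$ and these functions constitute the \emph{model}.
It is common to all individuals, but observed covariates that alter the regimen may be included in the first input.

\begin{asm}[Interaction through signals]
\label{asm:signals}
The seeds $U_1,\dots,U_N$ and an external random element $\xi$ are independent.
Each input $X_{is}$ is a function of $\xi$ and $H_{1,s-1},\dots,H_{N,s-1}$.
\end{asm}

This assumption is in force throughout.
An \emph{epidemic} is any choice of the law of $\xi$ and of the input functions.
Thus contact networks, individual hazards and responses to reported cases are arbitrary, and individuals need not be identically distributed.

A \emph{course} $\theta$ is a deterministic rule choosing one individual's inputs from her own history.
The set $\Theta$ of courses is finite, and each course gives a known law $\P_\theta$ for $(O,I)$.
For a distribution $\mu$ on $\Theta$, put $\P_\mu=\sum_\theta\mu_\theta\P_\theta$.
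Drawing courses independently from $\mu$ is an epidemic under which the pairs $(O_i,I_i)$ are i.i.d.\ with law $\P_\mu$.
The next lemma controls all other epidemics.

\begin{lem}[Reduction to one individual]
\label{lem:product}
Under every epidemic, for all nonnegative functions $f_1,\dots,f_N$,
\begin{equation}
\E\prod_{i=1}^N f_i(O_i,I_i)\le\prod_{i=1}^N\max_{\theta\in\Theta}\E_\theta f_i(O,I).
\end{equation}
\end{lem}

The proof in Appendix~\ref{app:product} adapts the backward induction used for parallel repetition of single-prover games \citep[Appendix~C]{goldreich}.

\subsection{Schedule-based formulation}
\label{sec:schedule}

Our explicit results concern the following special case.
The seed contains a schedule $S\subseteq[T]$ and independent laboratory errors.
The individual is tested on the days in $S$ until her first positive result and is then removed.
The record lists her test dates and results.
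The signal reports her compartment and any positive result, but not her negative tests.
Exposure therefore cannot respond to the schedule except through detection, which is the structural counterpart of the conditional independence of testing and exposure in \citet{schnell}.

Following a course along the branch with no positive result defines a latent path $(J_s,q_s)_{s\le T}$, independent of the schedule and laboratory errors.
Here $J_s$ indicates infectiousness on day $s$ if she is still monitored.
Given the path, a test on day $s$ is negative with probability $q_s$, independently across days.
Constant sensitivity $\eta$ and specificity $\nu$ correspond to $q_s=\nu-\gamma J_s$, where we assume $\gamma=\eta+\nu-1>0$.

Let $\pi_s(A)=\P(S\cap[s]=A)$, and call $A$ \emph{feasible} if $A=\emptyset$ or $\pi_{\max A}(A)>0$.
Define
\begin{equation}
\label{eq:FG}
F_A(\theta)=\E_\theta\prod_{u\in A}q_u,
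\qquad
G(\theta)=\E_\theta I=\sum_{A\subseteq[t-1]}\pi_{t-1}(A)\,\E_\theta\Big[J_t\prod_{u\in A}q_u\Big].
\end{equation}
In any model, let $\mathcal L$ be the space of functions $\theta\mapsto\E_\theta\phi(O)$, as $\phi$ ranges over real functions of the record.

\begin{lem}
\label{lem:span}
In the schedule-based formulation, $\mathcal L$ is spanned by the $F_A$ with $A$ feasible.
\end{lem}

\begin{proof}
For feasible $A\ne\emptyset$, the observable event that the first $|A|$ tests fall on $A$ and are negative has probability $\pi_{\max A}(A)F_A$. Also $F_\emptyset=1$.
Conversely, a record with negative tests on $A$ has probability $\pi_T(A)F_A$ if there is no other test, and $\pi_s(A\cup\{s\})(F_A-F_{A\cup\{s\}})$ if a positive test follows on day $s$.
\end{proof}

We have described one \emph{spell} of monitoring, beginning after day $0$.
Re-entry is modeled by making clearance an observed input that starts a new spell, with a fresh independent component of the seed whose law may depend on the clearance day.
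Schedule-based results are stated for one spell.
Section~\ref{sec:condition} explains how to combine spells.

\section{Bias under undetected recoveries}
\label{sec:bias}

\subsection{Condition for the existence of an unbiased estimator}
\label{sec:condition}

A \emph{score} is a real function $\phi$ of the record, and we call $\hat I_\phi=\sum_i\phi(O_i)$ an \emph{HT-type estimator}.
The score is \emph{calibrated} if it solves the finite linear system
\begin{equation}
\label{eq:calibrated}
\E_\theta\phi(O)=\E_\theta I\qquad\text{for all }\theta\in\Theta.
\end{equation}
The distance from solvability is the value of a linear program,
\begin{equation}
b=\min_\phi\max_{\theta\in\Theta}\big|\E_\theta[\phi(O)-I]\big|.
\end{equation}

\begin{thm}[Unbiased estimation under arbitrary transmission]
\label{thm:main}
For every model and every $N$, the following are equivalent:
\begin{enumerate}
\item[(i)] a calibrated score exists, that is, $b=0$;
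\item[(ii)] some function of $O_1,\dots,O_N$ is unbiased under every epidemic;
\item[(iii)] $\E I_+$ is identifiable, that is, determined by the joint law of the records.
\end{enumerate}
Every estimator has absolute bias at least $Nb$ under some epidemic.

If $\phi$ is calibrated, put $\eps_i=\phi(O_i)-I_i$, let $|\eps_i|\le B$, and let $v_\phi=\max_\theta\E_\theta[\phi(O)-I]^2$.
Then under every epidemic $\hat I_\phi$ is unbiased,
\begin{equation}
\label{eq:variance}
\E(\hat I_\phi-I_+)^2=\sum_i\E\eps_i^2\le Nv_\phi,
\end{equation}
and for every $u>0$,
\begin{equation}
\label{eq:tail}
\P\big(|\hat I_\phi-I_+|\ge u\big)\le2\exp\Big\{-\frac{u^2}{2Nv_\phi+2Bu/3}\Big\}.
\end{equation}
\end{thm}

Appendix~\ref{app:main} contains the proof.
Necessity follows from linear duality.
For the remaining claims, Lemma~\ref{lem:product} forces the errors $\eps_i$ to be exactly uncorrelated, however dependent the infections are.
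Since $B$ and $v_\phi$ are computable from the model, \eqref{eq:tail} gives a finite-sample confidence interval for the realized count.

With re-entry, it suffices to calibrate a score for each possible clearance day and add the scores of an individual's spells.
Indeed, $I$ is the sum over spells of the indicator of being infectious on day $t$ within that spell.
Given the earlier spells, a course restricts to a course for the new spell, so each term of the error has mean zero.

\subsection{Examples in which every estimator is biased}

By \emph{once-per-period testing} we mean that one test day is drawn uniformly from each consecutive period of $m$ days, independently across periods.
For this regimen we write $t=km+j$ with $1\le j\le m$.

\begin{exm}[A common but unknown infectious period]
\label{exm:unknown}
Take perfect tests, $m=t=7$ and $0<p\le1/7$.
In one epidemic, each individual independently has probability $p$ of a seven-day infection starting on day 1.
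In another, she has probability $7p$ of a one-day infection on a uniformly chosen day of the week.
In both, her test is positive with probability $p$ whatever its date, so the records have the same law.
Yet $\E I_+=Np/7$ in the first epidemic and $\E I_+=Np$ in the second.
\end{exm}

\begin{prop}[Unrestricted recoveries]
\label{prop:unrestricted}
Suppose that sensitivity and specificity are constant and that $J_1,\dots,J_T$ are unrestricted inputs.
Then $b=0$ if and only if $\pi_t(A\cup\{t\})>0$ whenever $\pi_{t-1}(A)>0$.
Under once-per-period testing,
\begin{equation}
b=\frac{\gamma\nu^k(j-1)}{4m}.
\end{equation}
\end{prop}

\begin{proof}
Each $q_s$ takes two values freely, so the monomials $F_A$, $A\subseteq[T]$, are linearly independent.
The first claim follows from Lemma~\ref{lem:span} and
$G=\gamma^{-1}\sum_A\pi_{t-1}(A)(\nu F_A-F_{A\cup\{t\}})$.

For the second, let $\Lambda=\sum_A\pi_{km}(A)F_A\in[0,\nu^k]$, and let $z$ range over $km<z<t$.
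Then $G=\Lambda J_t\{1-m^{-1}\sum_z(1-\nu+\gamma J_z)\}$.
Since $\Lambda$, $\Lambda J_z$ and $\Lambda J_t$ lie in $\mathcal L$, the function $G$ differs from an element of $\mathcal L$ by
\begin{equation}
\label{eq:remainder}
-\frac{\gamma\Lambda}{m}\sum_z\big(J_z-\tfrac12\big)\big(J_t-\tfrac12\big).
\end{equation}
This gives the upper bound on $b$.
Now let $J$ vanish outside $\{km+1,\dots,t\}$, let $J_t$ be a fair coin, and set either $J_z=J_t$ for all $z$ or $J_z=1-J_t$ for all $z$.
A feasible set meets the period at most once, so these two mixtures give the same mean to every element of $\mathcal L$.
They give \eqref{eq:remainder} the values $\mp\gamma\nu^k(j-1)/(4m)$, which proves the lower bound.
\end{proof}

Without information on recovery, then, every possible testing history must leave an individual eligible for testing on day $t$.
With perfect weekly tests, the worst-case bias on the last day of the week is at least $3/14$ of the population for every estimator.

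\section{Identifiability of prevalence}
\label{sec:ident}

We now solve \eqref{eq:calibrated} in two models that permit undetected recoveries.
Table~\ref{tab:summary} compares their requirements on the regimen.

\begin{table}[ht]
\centering\small
\begin{tabular}{p{13em}p{17em}l}
\toprule
Information on infections & Requirement on the regimen & Result\\
\midrule
No undetected recoveries, constant sensitivity & Testing possible on day $t$ & \citet{schnell}\\[2pt]
Known law of recovery and sensitivity & Testing possible on each day up to $t$ (sufficient) & Theorem~\ref{thm:known}\\[2pt]
Minimum duration only, perfect sensitivity & Connectivity of test dates (necessary and sufficient) & Theorem~\ref{thm:graph}\\[2pt]
Constant sensitivity only & Testing possible on day $t$ after every history (necessary and sufficient) & Proposition~\ref{prop:unrestricted}\\
\bottomrule
\end{tabular}
\caption{Conditions for unbiased estimation. The middle rows assume at most one infection per spell.}
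\label{tab:summary}
\end{table}

\subsection{Known natural history}

In this subsection we take $T=t$.

\begin{asm}[Known natural history]
\label{asm:known}
A spell contains at most one infection, whose onset day $a\in[t]\cup\{\infty\}$ is determined by the inputs.
For $s<a$, $(J_s,q_s)=(0,\nu)$ with $\nu>0$.
The profile $(J_s,q_s)_{s\ge a}$ is read from the seed and has a known law, which may depend on $a$.
Writing $\E_a$ for expectation under onset $a$, we have $\E_aq_a\ne\nu$ for $a\le t$.
\end{asm}

The last condition says that the test carries some information on the first day of infection.
The infectious period may be random and arbitrarily short.
Sensitivity may vary with time and between people, may be correlated with duration, and may persist after infectiousness ends.

\begin{asm}[Positivity]
\label{asm:positivity}
$\P(t\in S)>0$.
For each $a<t$, either $\P(a\in S)>0$, or the law of $(J_s,q_s)_{s>a}$ under onset $a$ is a mixture of its laws under later onsets, including $\infty$.
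\end{asm}

In the disease model of \citet{schnell}, onsets $a$ and $a+1$ give the same path after day $a$.
That model therefore satisfies Assumption~\ref{asm:known}, and for it Assumption~\ref{asm:positivity} reduces to positivity on day $t$.

Let $M_s=D(s)\{Y(s)-(1-\nu)\}$ be the test result corrected for false positives.
Conditioning on the earlier test dates gives
\begin{equation}
\label{eq:M}
\E_\theta M_s=\sum_{A\subseteq[s-1]}\pi_s(A\cup\{s\})\,\E_\theta\Big[(\nu-q_s)\prod_{u\in A}q_u\Big].
\end{equation}
Thus $K_{as}=\E_aM_s$ and $G_a=\E_aI$ are known numbers.

\begin{thm}[Unbiased estimator with recoveries and time-varying sensitivity]
\label{thm:known}
Assume known natural history (Assumption~\ref{asm:known}) and positivity (Assumption~\ref{asm:positivity}).
For $a=t,t-1,\dots,1$, set $w_a=0$ if $\P(a\in S)=0$, and otherwise set
\begin{equation}
\label{eq:weights}
w_a=\frac{1}{K_{aa}}\Big(G_a-\sum_{s=a+1}^tK_{as}w_s\Big).
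\end{equation}
Then $\phi=\sum_sw_sM_s$ is calibrated.
Consequently
\[
\hat I_\phi=\sum_{s=1}^tw_s\{Y_+(s)-(1-\nu)D_+(s)\}
\]
is unbiased and satisfies \eqref{eq:variance} and \eqref{eq:tail} under every epidemic.
\end{thm}

\begin{proof}
By \eqref{eq:M}, $K_{as}=0$ for $s<a$, so \eqref{eq:calibrated} holds for $a=\infty$.
We proceed by downward induction on $a$.
If $\P(a\in S)>0$, then
\[
K_{aa}=(\nu-\E_aq_a)\sum_{A\subseteq[a-1]}\pi_a(A\cup\{a\})\nu^{|A|}\ne0,
\]
and \eqref{eq:weights} is equation \eqref{eq:calibrated} for onset $a$.
Otherwise $a<t$ and nobody is tested on day $a$.
All onsets from $a$ onward give the same path before day $a$, so the law of $(O,I)$ depends on such an onset only through the law of $(J_s,q_s)_{s>a}$.
By Assumption~\ref{asm:positivity}, the equation for $a$ is a mixture of equations already established.
\end{proof}

The recursion is a form of back-calculation \citep{bg}, and detection probabilities indexed by infection age were used in repeated testing models by \citet{chang}.
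As an illustration, take perfect weekly tests and $t=7$.
The weights are $(-1,-1,-1,-1,-1,-1,7)$ if nobody recovers, and $(2,-1,-1,2,-1,-1,7)$ if infections last three days.

\subsection{Unknown infectious periods}

Example~\ref{exm:unknown} shows that the law in Assumption~\ref{asm:known} cannot be left wholly unspecified.
A lower bound on duration can nevertheless be enough.

\begin{asm}[Minimum duration]
\label{asm:duration}
Sensitivity is perfect, so that $q_s=\nu(1-J_s)$ with $\nu>0$.
The $J_s$ are inputs and equal one on at most one interval $[a,a']$ per spell.
This interval contains at least $d\ge1$ days, where we put $a'=\infty$ if the infection continues through day $T$.
\end{asm}

Durations may otherwise depend arbitrarily on the individual and on the epidemic.
For $0\le z<s\le T$, call $(z,s)$ an \emph{edge} if $z$ and $s$ are consecutive elements of $S\cup\{0\}$ with positive probability.
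Call a pair $(z,s)$ \emph{short} if $s-z\le d$ and \emph{long} otherwise.
With sums over the sets $A$ satisfying $\max(A\cup\{0\})=z$, define
\[
\ell_z=\sum_A\pi_{t-1}(A)\nu^{|A|}\quad(z<t),
\qquad
p_{zs}=\sum_A\pi_s(A\cup\{s\})\nu^{|A|+1}.
\]
Thus $\ell_z>0$ exactly when $z$ can be the last test day before $t$, with $z=0$ meaning no earlier test.
Let $M_{zs}$ equal $M_s$ if the last test day before $s$ was $z$, and zero otherwise.

\begin{thm}[Identifiability with unknown infectious periods]
\label{thm:graph}
Assume minimum duration (Assumption~\ref{asm:duration}).
Then $\E I_+$ is identifiable if and only if, for every $z$ with $\ell_z>0$, either
\begin{enumerate}
\item[(i)] $(z,t)$ is an edge, or
\item[(ii)] $t-z\le d$ and $z$ is joined to $t$ by a path of short edges, traversed in either direction.
\end{enumerate}
In that case let $\Gamma_z$ be the edge or path in question.
A calibrated score is
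\begin{equation}
\label{eq:flow}
\phi=\sum_{z:\,\ell_z>0}\ell_z\sum_{(y,s)\in\Gamma_z}\pm\frac{M_{ys}}{p_{ys}},
\end{equation}
with the plus sign for edges traversed forward in time on the way from $z$ to $t$.
\end{thm}

The proof is in Appendix~\ref{app:graph}.
A short edge measures an increment of cumulative incidence, and increments can be added along paths.
Each long pair hides its own set of complete infections, which no combination of other edges can reproduce.

\begin{exm}[Once-per-period testing]
\label{exm:period}
With $T=t=km+j$, identifiability holds exactly when $d\ge j$.
Every possible last test day $z\le km$ forms an edge with $t$.
If $d\ge j$, every later $z$ is joined to $t$ by two short edges through $km$.
If $d<j$, no edge at $t$ is short, and $z=t-1$ violates both conditions.
Hence weekly testing identifies $\E I_+$ on every day if infections last at least seven days, although infections of up to twelve days can escape detection.
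Perfect sensitivity matters here: if $\eta<1$, identifiability fails whenever $j\ge2$ and $t>d$ (Appendix~\ref{app:graph}).
\end{exm}

\subsection{Contact tracing and unknown testing probabilities}

When there are no undetected recoveries, our formulation also recovers the conditional unbiasedness of \citet{schnell}.
An extension to symptomatic and traced tests was obtained by \citet{leeA}.
The following version adds conditional independence of the summands, and does not assume independence of testing from others' states.

\begin{prop}[Conditional unbiasedness]
\label{prop:conditional}
Assume no undetected recoveries, constant sensitivity and specificity, and $\P(t\in S)>0$.
Allow inputs that remove individuals for any reason, such as a symptomatic or traced test, without changing the schedules of those who remain.
With sums over $A\subseteq[t-1]$, let
\[
\omega=\frac{\sum_A\pi_{t-1}(A)\nu^{|A|}}{\sum_A\pi_t(A\cup\{t\})\nu^{|A|}}.
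\]
Given $\xi$ and all histories through day $t-1$, which determine every $W_i(t)$, the variables $\omega D_i(t)\{\eta-Y_i(t)\}/\gamma$ are independent with means $W_i(t)$.
\end{prop}

Appendix~\ref{app:product} gives the proof.

Testing probabilities can be estimated without any assumption on recovery.
For $\pi_{s-1}(A)>0$, put $\alpha_{sA}=\pi_s(A\cup\{s\})/\pi_{s-1}(A)$.
Let $n_{sA}$ count those monitored on day $s$ whose earlier test days are $A$, and let $\hat\alpha_{sA}$ be the fraction of them tested.
The indicator of this group times $D(s)-\alpha_{sA}$ has mean zero under every course and lies in an interval of length one.
Lemma~\ref{lem:product} and Hoeffding's bound \eqref{eq:mgf} give
\[
\P\big(n_{sA}|\hat\alpha_{sA}-\alpha_{sA}|\ge u\sqrt N\big)\le2e^{-2u^2}.
\]
The weights in \eqref{eq:weights} and \eqref{eq:flow} are rational functions of the $\alpha_{sA}$ with nonzero denominators.
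If every $n_{sA}/N$ is bounded away from zero in probability, the plug-in estimators therefore retain error $O_P(\sqrt N)$.

\section{Optimality of Horvitz--Thompson-type estimators}
\label{sec:optimal}

We return to an arbitrary model and ask whether a nonlinear or biased estimator could do better.
Let
\[
r_N=\inf_{\hat I}\ \sup_{\text{epidemics}}\big\{\E(\hat I-I_+)^2\big\}^{1/2},
\]
where $\hat I$ is any function of the records, and let $r_N^{\mathrm{HT}}$ be the same infimum over HT-type estimators.
For $\lambda\ge0$ and distributions $\mu,\mu'$ on $\Theta$, define
\[
\rho_\lambda(\mu,\mu')=\sum_o\Big\{\E_\mu[e^{-\lambda I}\Ind(O=o)]\;\E_{\mu'}[e^{\lambda I}\Ind(O=o)]\Big\}^{1/2},
\qquad
\rho_\lambda^*=\max_{\mu,\mu'}\rho_\lambda(\mu,\mu').
\]

\begin{thm}[Minimax error]
\label{thm:minimax}
The following hold in every model.
\begin{enumerate}
\item[(a)] If $b=0$, then $r_N^2/N\to v:=\min\{v_\phi:\phi\text{ calibrated}\}$.
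A minimizing score gives an exactly unbiased estimator with mean squared error at most $Nv$ for every $N$.
\item[(b)] There is a constant $C$, depending only on the model, such that
$Nb\le r_N\le r_N^{\mathrm{HT}}\le Nb+C\sqrt N$.
\item[(c)] For every $N$ and $\lambda>0$,
\[
\inf_{\hat I}\ \sup_{\text{epidemics}}\ \max_{\pm}\ \E e^{\pm\lambda(\hat I-I_+)}=(\rho_\lambda^*)^N,
\]
and the infimum is unchanged when restricted to HT-type estimators.
\item[(d)] For every $N$, $r_N^{\mathrm{HT}}\le\max\{2,\,40\,r_N\}$.
\end{enumerate}
\end{thm}

The proof occupies Appendix~\ref{app:minimax}.
Every lower bound uses only i.i.d.\ individuals, while every upper bound holds for all epidemics.
Transmission therefore has no asymptotic minimax cost.
The constants in (d) do not depend on the model, so that part also applies when follow-up is long relative to $N$.

\begin{exm}[A fourfold reduction in worst-case variance]
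Take one spell, perfect tests, no recoveries, $T=t$ and $p=\P(t\in S)\in(0,1)$.
The known-weight estimator of \citet{schnell} has score $1-R(t)-D(t)\{1-Y(t)\}/p$.
Its error is $W(t)\{1-D(t)/p\}$, so $v_\phi=(1-p)/p$.
We claim that $v=(1-p)/(4p)$.

Let $s^*$ be the day of the positive test, or $t$ if there is none.
Let $\tilde D$ be the martingale $\P(t\in S\mid S\cap[s])$ evaluated at $s=s^*$, which is a function of the record.
Under each course, $s^*$ is a stopping time and $W(t)$ is constant.
Hence $\tilde D\in[0,1]$ has mean $p$ and variance at most $p(1-p)$, and it equals $D(t)$ when $W(t)=1$.
Adding $(\tilde D/p-1)/2$ to the score preserves calibration and changes the error to $\{\frac12-W(t)\}(\tilde D/p-1)$.
Thus $v\le(1-p)/(4p)$.

Conversely, take any calibrated score and compare no infection with onset on day $t$.
The conditional means of the error given $D(t)=0$ are $\beta$ and $\beta-1$ for some $\beta$.
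A centered variable with conditional mean $\beta$ on an event of probability $1-p$ has variance at least $\beta^2(1-p)/p$.
Since $\max\{|\beta|,|\beta-1|\}\ge1/2$, the claim follows.
\end{exm}

\section{Discussion}
\label{sec:discussion}

Unbiased estimation under repeated testing requires neither that all infections be detected nor that sensitivity be constant.
What it requires is the solvability of one linear system for one individual.
The same single-individual laws determine the minimax error under arbitrary transmission.
For program design, Table~\ref{tab:summary} shows how greater variety in test dates compensates for less knowledge about infections.

Several limitations remain.
Outside Proposition~\ref{prop:conditional}, unbiasedness concerns the count and is not conditional on the realized compartments, although the error bounds do concern the realized count.
Exact unbiasedness and optimality assume a known regimen.
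Our variance and tail bounds require independent schedules, as does the variance formula displayed by \citet{schnell}.
Their unbiasedness theorem allows some dependence between schedules, and a calibrated score likewise remains unbiased whenever each $(O_i,I_i)$ has a marginal law of the form $\P_\mu$.

The explicit estimators of Theorems~\ref{thm:known} and~\ref{thm:graph} allow reinfection after clearance, but they do not cover a second infection within a spell or unscheduled removals.
Theorems~\ref{thm:main} and~\ref{thm:minimax} cover both, through finite programs whose size can grow very quickly with $T$.
Finally, the weights \eqref{eq:weights} may be large when early sensitivity is low, in which case the biased scores of Theorem~\ref{thm:minimax}(d) may be preferable.
We have not evaluated these estimators on simulated or real data.

\begin{thebibliography}{99}

\bibitem[Boucheron et~al.(2013)]{blm}
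Boucheron, S., Lugosi, G., and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.

\bibitem[Brand\~ao et~al.(2020)]{bhlp}
Brand\~ao, F.~G.~S.~L., Harrow, A.~W., Lee, J.~R., and Peres, Y. (2020). Adversarial hypothesis testing and a quantum Stein's lemma for restricted measurements. \emph{IEEE Transactions on Information Theory}, 66. arXiv:1308.6702.

\bibitem[Brookmeyer and Gail(1988)]{bg}
Brookmeyer, R. and Gail, M.~H. (1988). A method for obtaining short-term projections and lower bounds on the size of the AIDS epidemic. \emph{Journal of the American Statistical Association}, 83:301--308.

\bibitem[Chang et~al.(2021)]{chang}
Chang, J.~T., Crawford, F.~W., and Kaplan, E.~H. (2021). Repeat SARS-CoV-2 testing models for residential college populations. \emph{Health Care Management Science}, 24:305--318.

\bibitem[Gill and Levit(1995)]{gl}
Gill, R.~D. and Levit, B.~Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli}, 1:59--79.

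\bibitem[Goldreich(1999)]{goldreich}
Goldreich, O. (1999). \emph{Modern Cryptography, Probabilistic Proofs and Pseudorandomness}. Springer.

\bibitem[Horvitz and Thompson(1952)]{ht}
Horvitz, D.~G. and Thompson, D.~J. (1952). A generalization of sampling without replacement from a finite universe. \emph{Journal of the American Statistical Association}, 47:663--685.

\bibitem[Juditsky and Nemirovski(2009)]{jn}
Juditsky, A.~B. and Nemirovski, A.~S. (2009). Nonparametric estimation by convex programming. \emph{Annals of Statistics}, 37:2278--2300.

\bibitem[Lee et~al.(2026a)]{leeA}
Lee, J., Yang, J., Rempala, G.~A., and Schnell, P.~M. (2026a). A counterfactual framework for estimating infectious disease prevalence under repeated testing with symptomatic and contact-tracing components. arXiv:2609.09389.

\bibitem[Lee et~al.(2026b)]{leeB}
Lee, J., Rempala, G.~A., and Schnell, P.~M. (2026b). Kalman filtering and smoothing for improving precision in Horvitz--Thompson estimation of infectious disease prevalence. arXiv:2609.09325.

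\bibitem[Polyanskiy and Wu(2019)]{pw}
Polyanskiy, Y. and Wu, Y. (2019). Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.

\bibitem[Robbins(1988)]{robbins}
Robbins, H. (1988). The $u,v$ method of estimation. In \emph{Statistical Decision Theory and Related Topics IV}, volume~1, pages 265--270. Springer.

\bibitem[Schnell et~al.(2024)]{schnell}
Schnell, P.~M., Wascher, M., and Rempala, G.~A. (2024). Overcoming repeated testing schedule bias in estimates of disease prevalence. \emph{Journal of the American Statistical Association}, 119:1--13. arXiv:2304.08559.

\bibitem[Sion(1958)]{sion}
Sion, M. (1958). On general minimax theorems. \emph{Pacific Journal of Mathematics}, 8:171--176.

\bibitem[Zhang(2005)]{zhang}
Zhang, C.-H. (2005). Estimation of sums of random variables: examples and information bounds. \emph{Annals of Statistics}, 33:2022--2041.

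\end{thebibliography}

\clearpage
\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\thesection}{A.\arabic{section}}
\setcounter{equation}{0}
\setcounter{section}{0}

\section{Reduction to one individual}
\label{app:product}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Since $\xi$ is independent of the seeds, we may fix its value.
For an individual history $h$, let $\mathcal B(h)$ be the set of seeds that produce the signals in $h$ when given the inputs in $h$.
The inputs on each day are determined by earlier histories.
By induction on $s$, the event $\{H_{is}=h_i\text{ for all }i\}$ is therefore either empty or equal to $\bigcap_i\{U_i\in\mathcal B(h_i)\}$.
Consequently:
\begin{equation}
\label{eq:factor}
\parbox{0.82\textwidth}{given $\xi$ and all histories through day $s$, the seeds are independent, and $U_i$ has its original law conditioned on $\mathcal B(H_{is})$.}
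\end{equation}

Consider histories $h$ with $\P[U\in\mathcal B(h)]>0$.
If $h$ has length $T$, let $\Psi_i(h)$ be the mean of $f_i(O,I)$ when the inputs are those in $h$ and $U$ is conditioned on $\mathcal B(h)$.
For shorter $h$, define recursively
\[
\Psi_i(h)=\max_{x\in\mathcal X(h)}\sum_{y}\P[U\in\mathcal B(h,x,y)\mid U\in\mathcal B(h)]\,\Psi_i(h,x,y),
\]
where the sum is over signals $y$ of positive probability.
The course that always selects a maximizing input satisfies $\E_\theta f_i=\Psi_i(\emptyset)$.

Given all histories through day $s-1$, the inputs of day $s$ are fixed, and by \eqref{eq:factor} the signals of day $s$ are independent.
Hence $\prod_i\Psi_i(H_{is})$ is a supermartingale.
Applying \eqref{eq:factor} once more at day $T$ gives
\[
\E\prod_if_i(O_i,I_i)=\E\prod_i\Psi_i(H_{iT})\le\prod_i\Psi_i(\emptyset)\le\prod_i\max_\theta\E_\theta f_i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conditional}]
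The conditioning fixes all inputs through day $t$, so independence follows from \eqref{eq:factor}.
A removed individual has $D_i(t)=0$.
For a tested individual, $\{\eta-Y_i(t)\}/\gamma$ has conditional mean zero if she is infectious and one if she is well.
If $W_i(t)=1$, she has been well throughout the spell, and her history restricts her seed only by requiring all earlier scheduled tests to be negative.
Her schedule then has conditional law proportional to $\P(S=\cdot)\,\nu^{|\,\cdot\,\cap[t-1]|}$, so she is tested on day $t$ with probability $1/\omega$.
\end{proof}

\section{Unbiased estimation under arbitrary transmission}
\label{app:main}

We use the standard Hoeffding and Bernstein bounds \citep[Chapter~2]{blm}.
If a centered variable $Z$ lies in an interval of length $C$ and satisfies $|Z|\le B$, then
\begin{equation}
\label{eq:mgf}
\log\E e^{\lambda Z}\le\frac{\lambda^2C^2}{8}\quad(\lambda\in\mathbb R),
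\qquad
\log\E e^{\lambda Z}\le\frac{\lambda^2\E Z^2}{2(1-|\lambda|B/3)}\quad(|\lambda|<3/B).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\phi$ be calibrated, write $\eps=\phi(O)-I$, and choose $\delta>0$ with $\delta B\le1$.
We apply Lemma~\ref{lem:product} four times, taking unspecified factors to be one.
\begin{itemize}
\item The choices $f_i=1\pm\delta\eps$ give $\E\eps_i=0$.
\item For $i\ne j$, the choices $f_i=1+\delta\eps$ and $f_j=1\pm\delta\eps$ then give $\E\eps_i\eps_j=0$.
\item The choice $f_i=\eps^2$ gives $\E\eps_i^2\le v_\phi$, which completes \eqref{eq:variance}.
\item The choice $f_1=\dots=f_N=e^{\lambda\eps}$, the second bound in \eqref{eq:mgf}, and Markov's inequality with $\lambda=\pm u/(Nv_\phi+Bu/3)$ give \eqref{eq:tail}. The case $v_\phi=0$ is immediate from \eqref{eq:variance}.
\end{itemize}
In particular (i) implies (ii), and (ii) clearly implies (iii).

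Suppose now that $b>0$.
This number is the sup-norm distance from the function $G(\theta)=\E_\theta I$ to the subspace $\mathcal L\subseteq\mathbb R^\Theta$.
By the Hahn--Banach theorem there is a vector $c\perp\mathcal L$ with $\sum_\theta|c_\theta|=1$ and $\sum_\theta c_\theta G(\theta)=b$.
Since $\mathcal L$ contains the constants, $c=(\mu'-\mu)/2$ for two distributions on $\Theta$.
The corresponding i.i.d.\ epidemics give the same law to the records, while their values of $\E I_+$ differ by $2Nb$.
Thus (iii) fails, and every estimator has absolute bias at least $Nb$ under one of them.
\end{proof}

\section{Identifiability with unknown infectious periods}
\label{app:graph}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Identify a course with its interval $[a,a']$, taking $a=a'=\infty$ for no infection.
For $0\le z<s\le T$ define
\[
f_{zs}=\Ind(z<a\le s\le a'),\qquad u_s=\Ind(a\le s),\qquad g_{zs}=\Ind(z<a,\ a'<s),
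\]
with $u_0=0$.
Then $f_{zs}=u_s-u_z-g_{zs}$, and $g_{zs}=0$ for short pairs.
Equations \eqref{eq:FG} and \eqref{eq:M} become
\[
G=\sum_z\ell_zf_{zt},\qquad \E_\theta M_{zs}=p_{zs}f_{zs},
\]
where $p_{zs}>0$ exactly for edges.
Along a path of short edges from $z$ to $t$, the signed sum of the $f_{ys}$ telescopes to $u_t-u_z$.
This equals $f_{zt}$ when $(z,t)$ is short.
Hence \eqref{eq:flow} is calibrated, which proves sufficiency.

For necessity, we first show that $1,u_1,\dots,u_T$ and the $g_{zs}$ of long pairs are linearly independent.
Evaluating a vanishing combination on the courses with $a'=\infty$ eliminates the coefficients of $1$ and the $u_s$.
For each long pair $(z',s')$, the interval $[z'+1,s'-1]$ is admissible, and on it $g_{zs}=\Ind(z\le z',\ s'\le s)$.
This matrix is triangular with unit diagonal when pairs are ordered by length, so the remaining coefficients vanish too.

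For feasible $A=\{s_1<\dots<s_n\}$ and $s_0=0$, we have $F_A=\nu^n(1-\sum_{l=1}^nf_{s_{l-1}s_l})$.
By Theorem~\ref{thm:main} and Lemma~\ref{lem:span}, identifiability therefore implies
\[
\sum_z\ell_zf_{zt}=c_0+\sum_{\text{edges}}c_{zs}f_{zs}.
\]
The course without infection gives $c_0=0$.
Comparing coefficients of the $g_{zs}$ shows that every long pair $(z,t)$ with $\ell_z>0$ is an edge, and that the long terms on the two sides coincide.
There remains
\[
\sum_{z:\,t-z\le d}\ell_z(u_t-u_z)=\sum_{\text{short edges}}c_{zs}(u_s-u_z).
\]
The coefficients of $u_1,\dots,u_T$ agree.
So do the formal coefficients of $u_0$, because the coefficients on each side sum to zero.
Now sum the coefficients over a connected component $\mathcal C$ of the graph of short edges with $t\notin\mathcal C$.
The right side gives zero, and the left side gives $-\sum\ell_z$ over $z\in\mathcal C$ with $0<t-z\le d$.
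Every such $\ell_z$ is therefore zero, as required.
\end{proof}

To verify the last claim of Example~\ref{exm:period}, let $\kappa=(1-\eta)/\nu\in(0,1)$, so that $F_A=\nu^{|A|}\kappa^{|A\cap[a,a']|}$.
Since $t>d$, the interval $[1,t-1]$ is admissible.
Consider the linear functional
\[
f\longmapsto f([1,\infty))-f([1,t-1])-\kappa^k\{f([t,\infty))-f(\text{no infection})\}.
\]
It annihilates $F_A$ if $t\notin A$.
It also does so for feasible $A$ containing $t$, since then $|A|=k+1$.
Its value at $G$ is $\nu^{k+1}\kappa^k(\kappa-1)(j-1)/m\ne0$, so $G\notin\mathcal L$.

\section{Minimax error}
\label{app:minimax}

We discard records that have probability zero under every course.
We use the minimax theorem of \citet{sion} in the following form.
If a continuous function is convex in $x$ on a convex subset of a Euclidean space and concave in $y$ on a compact convex set, then $\inf_x$ and $\max_y$ may be interchanged.

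\begin{proof}[Proof of Theorem~\ref{thm:minimax}(a)]
The function $v_\phi$ is continuous and coercive, so its minimum over calibrated scores is attained.
Equation \eqref{eq:variance} gives $r_N^2\le Nv$.

Let $v(\mu)$ be the minimum of $\E_\mu[\phi(O)-I]^2$ over calibrated scores.
By the minimax theorem, $v=\max_\mu v(\mu)$.
Since $v(\cdot)$ is concave and nonnegative, its supremum over distributions of full support is also $v$.
It thus suffices to prove $\liminf r_N^2/N\ge v(\mu)$ for such a distribution.
This is an information bound of the kind in \citet{zhang}, and we prove it directly by the van Trees argument \citep{gl}.

Let $\phi$ attain $v(\mu)$, and put
\[
\zeta(o)=\E_\mu[I\mid O=o],\qquad g=\phi-\zeta,\qquad \iota=\E_\mu g^2,\qquad \tau=\E_\mu\Var_\mu(I\mid O).
\]
Then $v(\mu)=\iota+\tau$.
Optimality of $\phi$ gives $\E_\mu[g\psi]=0$ for every score $\psi$ having mean zero under all courses.
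Hence the vector $\P_\mu(o)g(o)$ lies in the span of the vectors $\P_\theta(o)$:
\[
\P_\mu(o)g(o)=\sum_\theta c_\theta\P_\theta(o),\qquad \sum_\theta c_\theta=\E_\mu g=0.
\]
For small $\delta$ and $|u|\le\delta$, $\mu+uc$ is a distribution of full support, with record law $\P_u(o)=\P_\mu(o)\{1+ug(o)\}$.
Define $\zeta_u$ and $\tau_u$ under this distribution, let $\iota_u$ be the Fisher information of one record for $u$, and let $\beta_u=\E_u[\partial_u\zeta_u(O)]$.
These quantities are continuous in $u$, and $\iota_0=\iota$.
Differentiating the calibration identity $\E_u\zeta_u=\E_u\phi$ at zero gives $\beta_0=\E_\mu[(\phi-\zeta)g]=\iota$.

Give $u$ a smooth prior density $h$ on $[-\delta,\delta]$ that vanishes at the endpoints and has finite Fisher information $\iota_h$.
Denote prior averages by bars, and let individuals be i.i.d.\ given $u$.
For any estimator put
\[
Z=\hat I-\sum_i\zeta_u(O_i),\qquad L=\partial_u\log\Big\{h(u)\prod_i\P_u(O_i)\Big\}.
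\]
Integration by parts gives $\E[ZL]=N\bar\beta$, and $\E L^2=N\bar\iota+\iota_h$.
By the Cauchy--Schwarz inequality,
\[
\E(\hat I-I_+)^2=N\bar\tau+\E Z^2\ge N\bar\tau+\frac{N^2\bar\beta^2}{N\bar\iota+\iota_h}.
\]
Divide by $N$, let $N\to\infty$, and then let $\delta\to0$.
The limit is $\tau+\iota$ if $\iota>0$.
If $\iota=0$, the first term alone gives the required bound.
\end{proof}

\begin{proof}[Proof of (b)]
The lower bound follows from Theorem~\ref{thm:main}.
Let $\phi$ attain $b$, with errors lying in an interval of length $C>0$.
Lemma~\ref{lem:product} and the first bound in \eqref{eq:mgf} give
\[
\P\big(|\hat I_\phi-I_+|\ge Nb+u\big)\le2e^{-2u^2/(NC^2)}.
\]
Integrating yields $\E(|\hat I_\phi-I_+|-Nb)_+^2\le NC^2$, and the triangle inequality completes the proof.
\end{proof}

\begin{proof}[Proof of (c)]
For any estimator and the i.i.d.\ epidemics generated by $\mu$ and $\mu'$, the Cauchy--Schwarz inequality for the sum over $(o_1,\dots,o_N)$ gives
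\[
\E_\mu e^{\lambda(\hat I-I_+)}\cdot\E_{\mu'}e^{-\lambda(\hat I-I_+)}\ge\rho_\lambda(\mu,\mu')^{2N}.
\]
This proves the lower bound.

For the upper bound we follow the saddle-point idea of \citet{jn}.
The function
\[
\tfrac12\big\{\E_\mu e^{\lambda(\phi(O)-I)}+\E_{\mu'}e^{-\lambda(\phi(O)-I)}\big\}
\]
is convex in $\phi$ and linear in $(\mu,\mu')$.
Minimizing separately in each $\phi(o)$ shows that its infimum over $\phi$ is $\rho_\lambda(\mu,\mu')$.
Put $m_\pm(\phi)=\max_\theta\E_\theta e^{\pm\lambda(\phi(O)-I)}$.
The minimax theorem gives $\inf_\phi(m_++m_-)/2=\rho_\lambda^*$.
Adding a suitable constant to $\phi$ replaces both $m_+$ and $m_-$ by their geometric mean, so $\inf_\phi\max(m_+,m_-)=\rho_\lambda^*$.
Finally, Lemma~\ref{lem:product} gives $\E e^{\pm\lambda(\hat I_\phi-I_+)}\le m_\pm(\phi)^N$ under every epidemic.
\end{proof}

\begin{proof}[Proof of (d)]
If $(\rho_\lambda^*)^N\le e$, then (c) and $\cosh x\ge1+x^2/2$ give
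\begin{equation}
\label{eq:upper}
r_N^{\mathrm{HT}}\le\sqrt{2(e-1)}/\lambda.
\end{equation}
If this applies with $\lambda=1$, then $r_N^{\mathrm{HT}}\le2$ and we are done.
Otherwise, since $\rho_\lambda^*$ is continuous and $\rho_0^*=1$, choose $\lambda\in(0,1)$ with $(\rho_\lambda^*)^N=e$.

We first find a pair $(\mu,\mu')$ satisfying
\begin{equation}
\label{eq:pair}
\rho_0^N\ge e^{-1},\qquad(\rho_\lambda/\rho_0)^N\ge e.
\end{equation}
Start with a pair maximizing $\rho_\lambda$.
If it satisfies the first inequality, it satisfies the second because $\rho_0\le1$.
If not, move $\mu'$ along the segment toward $\mu$ until $\rho_0^N=e^{-1}$.
On this segment $\rho_\lambda$ is concave, and it is at least one at both ends, since $\rho_\lambda(\mu,\mu)\ge1$ by the Cauchy--Schwarz inequality.
Hence \eqref{eq:pair} holds.

Define a law $Q$ for $(O,I,I')$ by $Q(o)=\{\P_\mu(o)\P_{\mu'}(o)\}^{1/2}/\rho_0$, with $I$ and $I'$ conditionally independent given $O$ and having their conditional laws under $\P_\mu$ and $\P_{\mu'}$.
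Let $\Delta=I'-I$.
By Jensen's inequality,
\[
\rho_\lambda/\rho_0=\E_Q\big\{\E_Q[e^{\lambda\Delta}\mid O]^{1/2}\big\}\le(\E_Qe^{\lambda\Delta})^{1/2},
\]
so $\E_Qe^{\lambda\Delta}\ge1+2/N$.
Put $x=N\E_Q\Delta$ and $y=N\E_Q\Delta^2$.
Since $e^z\le1+z+z^2$ for $|z|\le1$, we obtain $\lambda x+\lambda^2y\ge2$.

Take $N$ independent copies under $Q$, and let $Z=\sum_i\Delta_i=I_+'-I_+$ and $\sigma^2=\E_QZ^2$.
Then $\sigma^2\ge\max(x^2,y)$, so $\lambda\sigma+\lambda^2\sigma^2\ge2$ and $\sigma\ge1/\lambda\ge1$.
Expanding the fourth power and using $\Delta^3=\Delta$ gives
\[
\E_QZ^4\le y+4x^2+3y^2+6x^2y+x^4\le15\sigma^4.
\]
H\"older's inequality now yields $\E_Q|Z|\ge\sigma^3/(\E_QZ^4)^{1/2}\ge1/(\sqrt{15}\,\lambda)$.

The likelihood ratio of $(O_i,I_i)_{i\le N}$ under $Q$ with respect to $\P_\mu^{\otimes N}$ has second moment at most $\rho_0^{-2N}\le e^2$.
The same holds for $(O_i,I_i')_{i\le N}$ and $\mu'$.
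For every estimator, the Cauchy--Schwarz inequality therefore gives
\[
\E_Q|Z|\le\E_Q|\hat I-I_+|+\E_Q|\hat I-I_+'|
\le e\{\E_\mu(\hat I-I_+)^2\}^{1/2}+e\{\E_{\mu'}(\hat I-I_+)^2\}^{1/2}.
\]
Thus $1/\lambda\le2e\sqrt{15}\,r_N$.
Together with \eqref{eq:upper} and $2e\sqrt{30(e-1)}<40$, this proves (d).
\end{proof}

\end{document}
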